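\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Bohm potential is unavoidable beyond quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which external potentials allow a solution of the Schr\"odinger equation on the whole space to have zero Bohm potential. If the potential is smooth and bounded below by $-o(|x|^4)$, and the wavefunction grows at most polynomially, then the potential is a polynomial of degree at most two, and we list the wavefunctions. Nodes are allowed and nothing is assumed about the phase. The quartic threshold is optimal in two or more dimensions. In the plane the result holds for any subexponential growth, which is also optimal. With no condition at infinity, we show that a static potential in which Bohm's force can vanish is meromorphic, and that all its poles have order four. It follows that the Morse, P\"oschl--Teller and quartic potentials admit no global wave with Newtonian trajectories, in any dimension.
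\end{abstract}

\maketitle

\section{Introduction}

Hojman, Asenjo, Moya-Cessa and Soto-Eguibar \cite{source} have defended the reality of Bohm's potential \cite{madelung,bohm} against the claim that it must be zero. Their criterion for its vanishing, derived in Ref.~\cite{ha}, is one--dimensional. It is a formula, containing arbitrary functions of time, for the external potentials that admit a solution with zero Bohm potential. The Morse and P\"oschl--Teller potentials are not among them. The question came up again in 2026, in the debate on whether quantum waves can be computed exactly from classical action \cite{ls,vattay,qi}.

Many families of potentials with identical classical and quantum motions have been constructed, in quantum mechanics and in optics \cite{mk,makowski,philbin,dual}. The most general result we know of is due to Mostafazadeh \cite{most1,most2}. In any dimension, he expressed all such potentials through the solutions of two linear elliptic equations. His formula takes the polar form of the wavefunction for granted, and it is in general singular at the nodes. It generates the potentials, but it does not decide whether a given one belongs to the family. Normalizable states are easily excluded \cite{most2}, so the real question concerns extended waves, such as scattering states, Bloch waves and propagators.

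Here we answer it for waves defined on all of $\R^d$. Under a mild lower bound on the external potential, {\it a polynomially bounded wave with zero Bohm potential exists if and only if the external potential is quadratic}. We also treat the weaker condition that only Bohm's force vanishes. The obstruction lies in the complex domain: a pole of the phase forces a pole of order exactly four in the external potential, while a phase without poles has to be a polynomial.

Our closest mathematical precedents concern ratios of harmonic functions. Logunov and Malinnikova \cite{lm} proved that such ratios are analytic when the zero sets agree. Terracini, Tortone and Vita \cite{ttv}, using a lemma of Murdoch \cite{murdoch}, proved that a polynomially bounded ratio with a polynomial denominator is a polynomial. We adapt their division arguments, and in the plane we extend the second result to denominators of subexponential growth.

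Below we first show that a wave without Bohm force has a global polar form. We then prove the classification and test it on examples.

\section{The Madelung--Bohm formulation in any dimension}

We set $\hbar=m=1$. After rescaling the coordinates, this includes several particles with different masses. Let $I$ be an open time interval and let $V\in C^\infty(\R^d\times I)$ be real. By a {\it wave} we mean a solution $\psi\in C^\infty(\R^d\times I)$ of
\begin{equation}
i\dot\psi=-\tfrac12\Delta\psi+V\psi ,
\end{equation}
with $\psi(\cdot,t)\not\equiv0$ for every $t$. On $\Omega=\{\psi\ne0\}$ the Bohm potential is
\begin{equation}
V_B=-\frac{\Delta|\psi|}{2|\psi|}\, .
\end{equation}
Locally on $\Omega$ we may write $\psi=Ae^{iS}$, and then
\begin{eqnarray}
\dot S+\tfrac12|\nabla S|^2+V+V_B&=&0\, ,\label{HJ}\\
2\dot A+2\nabla S\cdot\nabla A+A\Delta S&=&0\, .\label{cont}
\end{eqnarray}
The integral curves of $v=\mathrm{Im}(\nabla\psi/\psi)$ obey $\ddot x=-\nabla V-\nabla V_B$. We call a wave {\it Newtonian} if $\nabla V_B=0$ on $\Omega$, and {\it Bohm--free} if $V_B=0$ on $\Omega$.

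A wave could have vortices, or vanish on open sets, so a global polar form has to be proved. Write $\ini f$ for the lowest nonzero homogeneous term of a power series $f$, and extend the dot product bilinearly to $\C^d$. We use four known facts.

(a) If $\Delta A=-\lambda A$, with $A\not\equiv0$ analytic and $\lambda$ constant, then $\ini A$ is a harmonic polynomial at every point, real or complex.

(b) A nonzero real harmonic polynomial $H$ has no nonconstant factor $P\ge0$ \cite{bc}. Indeed, if $H=PQ$, the top--degree parts of $H$ and $Q$ are orthogonal on the unit sphere, although their product is nonnegative and not identically zero.

(c) Let $A\not\equiv0$ be real--analytic and $f$ smooth. If at every point the Taylor series of $A$ divides that of $f$, then $f/A$ extends to a smooth function. If $f$ is analytic, so is the quotient (Ref.~\cite{malgrange}, Chapters VI and III).

(d) By the interior estimates for polyharmonic functions, a solution of $\Delta^kw=0$ on $\R^n$ extends to an entire function on $\C^n$, with
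\[
\max_{|z|\le R}|w(z)|\le C\max_{|x|\le CR}|w(x)|,\qquad C=C(n,k).
\]

We begin with the amplitude. The idea of deducing analyticity from the signs of iterated Laplacians goes back to Lelong \cite{lelong}.

\begin{lemma}\label{amp}
Let $\rho\ge0$ be smooth on $\R^d$, with $\rho\not\equiv0$. Suppose that $\Delta\sqrt\rho=-\lambda\sqrt\rho$ on $\{\rho>0\}$, where $\lambda$ is locally constant. Then $\lambda$ is constant, and $\rho=A^2$ for a real--analytic solution of $\Delta A=-\lambda A$ on $\R^d$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is constant. Define $\chi(s)$ by
\begin{equation}
\chi''=\lambda\chi,\qquad\chi(0)=1,\qquad\chi'(0)=0,\label{chi}
\end{equation}
and put $r(x,s)=\rho(x)\chi(s)^2$ on $\R^n$, $n=d+1$. On $\{r>0\}$ the function $h=\sqrt r$ is harmonic, so $\Delta^kr=2^k|D^kh|^2$ there, where $|D^kh|$ is the Euclidean norm of the tensor of $k$th derivatives. The union of $\{r>0\}$ with the interior of $\{r=0\}$ is dense. Hence $\Delta^kr\ge0$ on all of $\R^n$, for every $k$.

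The mean $M_f(y,R)$ of $f$ over the sphere with center $y$ and radius $R$ satisfies
\[
M_f(y,R)=f(y)+\int_0^R\!\!\int_0^\sigma\Big(\frac\tau\sigma\Big)^{n-1}\!M_{\Delta f}(y,\tau)\,d\tau\,d\sigma .
\]
Iterating and discarding nonnegative terms, we get
\[
M_r(y,R)\ge\frac{R^{2k}\Delta^kr(y)}{\prod_{j=1}^k2j(n+2j-2)}\ge\frac{R^{2k}\Delta^kr(y)}{(2n)^k\,k!^2}\, .
\]
Thus, on $\{r>0\}$ and for every $R>0$,
\[
|D^kh(y)|\le k!\,(\sqrt n/R)^k\,M_r(y,R)^{1/2}.
\]
Fix $x_0$ with $\rho(x_0)>0$. By this bound, the Taylor series of $h$ at $(x_0,0)$ sums to an entire function $\mathcal A$. By Leibniz's rule, every $k$th derivative of $r$ is at most $(k+1)!\,(\sqrt n/R)^kM_r(y,R)$ in modulus on $\{r>0\}$, and so everywhere, by the same density argument. Therefore $r$ is real--analytic and $r=\mathcal A^2$. The function $A=\mathcal A(\cdot,0)$ solves $\Delta A=-\lambda A$ near $x_0$, hence on $\R^d$.

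In general, let $U_\mu$ be the part of $\{\rho>0\}$ where $\lambda=\mu$. The smooth function $2\rho\Delta\rho-|\nabla\rho|^2+4\mu\rho^2$ vanishes on $U_\mu$, so all its derivatives vanish on $\overline U_\mu$. Subtracting two such functions shows that $\rho$ is flat (has zero Taylor series) on $\overline U_\mu\cap\overline U_{\mu'}$ when $\mu\ne\mu'$.

If $\rho$ is not flat at $x$, then some directional derivative $\partial_e^m\rho$ has no zeros in a small cylinder around $x$ with axis $e$. Each segment parallel to the axis contains at most $m$ zeros of $\rho$, none of them flat, so $\lambda$ has a single value on it. This value is a locally constant function of the segment. Hence $\lambda$ has a single value in the cylinder, in which $\{\rho>0\}$ is dense.

Now let $F=\overline U_\mu$ be nonempty. We have just shown that $\rho$ is flat on $\partial F$, so $\rho\mathbf 1_F$ is smooth. By the first part it is analytic, and thus $F=\R^d$.
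\end{proof}

The next lemma rules out vortices. It follows the formal division method of Ref.~\cite{lm}.

\begin{lemma}\label{phase}
Let $A\not\equiv0$ be a real solution of $\Delta A=-\lambda A$ on $\R^d$, and let $\psi$ be smooth with $|\psi|=|A|$. Then $\psi=Ae^{iS}$ with $S$ real and smooth.
\end{lemma}

\begin{proof}
Fix a real point and work in the ring of complex formal power series, which has unique factorization. Let $g$ be an irreducible factor of $A$. Then $\bar g$, obtained by conjugating the coefficients, also divides $A$. If $g$ and $\bar g$ were not associates, the nonnegative polynomial $|\ini g|^2$ would divide $\ini A$, contrary to (a) and (b). So they are associates, and $g$ has the same multiplicity in $\psi$ as in $\bar\psi$. Since $\psi\bar\psi=A^2$, this is also its multiplicity in $A$.

Thus $A$ divides $\psi$ formally at every point. By (c), $\psi/A$ is smooth. It has modulus one on a simply connected space, so it has a smooth phase.
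\end{proof}

\begin{proposition}
A Newtonian wave has $V_B=\lambda(t)/2$ with $\lambda$ smooth, and $\psi=Ae^{iS}$ with real $A,S\in C^\infty(\R^d\times I)$. The functions $A$ and $u=AS$ extend to entire functions of $x\in\C^d$, smooth in $t$. For each $t$, the meromorphic function $S=u/A$ is holomorphic near $\R^d$.
\end{proposition}

\begin{proof}
By Lemmas \ref{amp} and \ref{phase}, $V_B=\lambda(t)/2$, the set $\Omega$ is dense in each time slice, and $\psi(\cdot,t_0)=A_0e^{iS_0}$ at any fixed time $t_0$. The function $\lambda$ is smooth because $V_B$ is smooth on $\Omega$.

Let $\gamma_y$ be the classical trajectory that leaves $y$ at time $t_0$ with velocity $\nabla S_0(y)$. For $y$ in a small ball and $t$ near $t_0$, the map $(y,t)\mapsto(\gamma_y(t),t)$ is a diffeomorphism onto its image, with $J=\det\partial_y\gamma_y>0$. If $A_0(y)\ne0$, then $\gamma_y$ is an integral curve of $v$ for as long as it stays in $\Omega$. The same holds for its neighbors, so $\nabla\cdot v=\dot J/J$ along it. Equations \eqref{HJ} and \eqref{cont} then give
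\begin{eqnarray}
\psi(\gamma_y(t),t)&=&A_0(y)\,J^{-1/2}\,e^{iS_0(y)+iW},\label{wkb}\\
W&=&\int_{t_0}^t\big(\tfrac12|\dot\gamma_y|^2-V-\tfrac12\lambda\big)\,d\tau .\nonumber
\end{eqnarray}
The right side does not tend to zero, so $\gamma_y$ stays in $\Omega$. By continuity, \eqref{wkb} also holds when $A_0(y)=0$.

Hence $\psi$ has a smooth polar form near every point of space--time, and $\psi/\bar\psi$ extends smoothly from $\Omega$ to $\R^d\times I$. Write it as $e^{2iS}$ and put $A=\psi e^{-iS}$, which is real. Equations \eqref{HJ} and \eqref{cont} now hold everywhere. With Mostafazadeh's substitution $u=AS$ \cite{most1,most2}, they become
\begin{gather}
(\Delta+\lambda)A=0,\qquad(\Delta+\lambda)u=-2\dot A,\label{lin}\\
V=-\dot S-\tfrac12\nabla S\cdot\nabla S-\tfrac12\lambda\, .\label{V}
\end{gather}
Differentiating the first equation in time gives $(\Delta+\lambda)\dot A=-\dot\lambda A$, whence
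\begin{equation}
(\Delta+\lambda)^3u=0 .\label{tri}
\end{equation}
With $\chi$ as in \eqref{chi}, the products $A\chi$ and $u\chi$, and all their time derivatives, are annihilated by $\Delta^3$ in $\R^{d+1}$. So (d) gives the entire extensions and their smoothness in $t$. Finally, $u/A$ is smooth on $\R^d$, hence analytic there by (c).
\end{proof}

\section{Theoretical arguments and Examples}

Call a wave {\it tempered} if, at each time, it is bounded by a polynomial in $|x|$. Call it {\it subexponential} if, at each time, it is $O(e^{\varepsilon|x|})$ for every $\varepsilon>0$. No uniformity in time is required. By {\it quadratic} we mean a polynomial of degree at most two in $x$, with coefficients that may depend on $t$. Our condition on the external potential is
\begin{equation}
V(x,t)\ge-o(|x|^4)\quad\text{as }|x|\to\infty ,\label{L}
\end{equation}
locally uniformly in $t$. It holds, in particular, for every potential bounded below.

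\begin{theorem}\label{main}
Let $V$ satisfy \eqref{L}. If there is a tempered Bohm--free wave, then $V$ is quadratic, and $\psi=Ae^{iS}$ with $A$ harmonic and $S$ quadratic. For $d=2$ it suffices that the wave be subexponential. For $d=1$ neither \eqref{L} nor any growth condition is needed. Conversely, every quadratic $V$ has a bounded Bohm--free wave near any given time.
\end{theorem}

\begin{theorem}\label{poles}
If there is a Newtonian wave, then each $V(\cdot,t)$ extends meromorphically to $\C^d$. If $V$ is static, its order on every polar hypersurface is exactly four. No condition at infinity is imposed on $V$ or $\psi$.
\end{theorem}

\begin{theorem}\label{force}
Let $V$ satisfy \eqref{L}, and suppose that no $V(\cdot,t)$ has a meromorphic extension with a pole of order four. If there is a tempered Newtonian wave, or a subexponential Bohm--free wave, then $V$ is quadratic. For $d=1$ the hypothesis on poles is not needed.
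\end{theorem}

We first study the poles of $S$. By the Proposition, each irreducible polar hypersurface of $S(\cdot,t)$ is a component of $\{A=0\}\subset\C^d$ that misses $\R^d$. The next argument is in the spirit of Zerner's continuation theorem \cite{zerner}.

\begin{lemma}\label{null}
Let $A\not\equiv0$ be entire with $\Delta A=-\lambda A$, and let $Z$ be an irreducible component of $\{A=0\}$ that misses $\R^d$. Then $\nabla A\cdot\nabla A\ne0$ on a dense open subset of $Z$.
\end{lemma}

\begin{proof}
The function $\Phi(x+iy)=|y|+\frac12\sqrt{1+|x|^2}$ attains its minimum over $Z$ at some point $z_0$. There $y\ne0$, and $d\Phi(w)=\mathrm{Re}(\nu\cdot w)$ with $\nu=\nabla_x\Phi-i\nabla_y\Phi$. Since
\[
\mathrm{Re}(\nu\cdot\nu)=|\nabla_x\Phi|^2-|\nabla_y\Phi|^2<0 ,
\]
we have $\nu\cdot\nu\neq0$.

Let $f$ be a reduced local equation of $Z$ at $z_0$. The cone of limits of secants of $Z$ at $z_0$ is $\{\ini f=0\}$ (Ref.~\cite{chirka}, Sec.~8). By minimality, $\mathrm{Re}(\nu\cdot w)\ge0$ on this cone. It is a complex cone, so $\nu\cdot w=0$ on it, and $\ini f=c\,(\nu\cdot w)^m$.

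As $f$ divides $A$, we can write $\ini A=(\nu\cdot w)^pG$, where $p\ge m\geq1$ and $\nu\cdot w$ does not divide $G$. If $p\ge2$, then modulo $(\nu\cdot w)^{p-1}$
\[
\Delta\ini A\equiv p(p-1)(\nu\cdot\nu)(\nu\cdot w)^{p-2}G\not\equiv0 ,
\]
contrary to (a). So $p=m=1$. Thus $Z$ is smooth at $z_0$, $\nabla f\cdot\nabla f\ne0$ there, and $A=fg$ with $g$ not divisible by $f$. On $Z$ we have $\nabla A\cdot\nabla A=g^2\,\nabla f\cdot\nabla f\not\equiv0$, and the irreducibility of $Z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Equation \eqref{V}, with $S=u/A$, shows that $V(\cdot,t)$ is meromorphic. Let $Z$ be a polar hypersurface of $S(\cdot,t)$. Near a generic point of $Z$ we have $u\ne0$ and, by Lemma \ref{null}, $\nabla A\cdot\nabla A\ne0$. Since $\dot S=O(A^{-2})$,
\begin{equation}
V=-\frac{u^2\,\nabla A\cdot\nabla A}{2A^4}+O(A^{-3}).\label{four}
\end{equation}
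So every pole of $S(\cdot,t)$ is a pole of $V(\cdot,t)$ of order four.

Let $V$ be static, and let $Y$ be the union of its polar hypersurfaces of order four. Every $S(\cdot,t)$ is holomorphic off $Y$. Given $z_0\notin Y$ and $t_0$, take a small complex disc centered at $z_0$ that avoids $Y$, with $A(\cdot,t_0)\ne0$ on its boundary. Cauchy's formula on translates of this disc shows that $S$ is smooth in $(z,t)$ near $(z_0,t_0)$. Hence $\dot S$ and $V$ are holomorphic off $Y$.
\end{proof}

In the plane, the hypersurfaces of Lemma \ref{null} require exponential growth.

\begin{lemma}\label{plane}
Let $A\not\equiv0$ be real, harmonic and subexponential on $\R^2$. Then every irreducible component $Z$ of $\{A=0\}\subset\C^2$ meets $\R^2$.
\end{lemma}

\begin{proof}
Write $A=\mathrm{Im}\,F(x_1+ix_2)$ on $\R^2$, with $F$ entire and nonconstant. By (d), $F$ has exponential type zero. Label the points of $\C^2$ by $p=x_1+ix_2$ and $q=\overline{x_1-ix_2}$. Then $\R^2$ is the diagonal $p=q$, and $A=0$ reads
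\begin{equation}
F(q)=\overline{F(p)} .\label{curve}
\end{equation}
Neither $p$ nor $q$ is constant on an open part of $Z$, so we can choose $(p_0,q_0)\in Z$ with $F'(p_0)F'(q_0)\ne0$. We shall join this point to the diagonal by a path of solutions of \eqref{curve} on which $F'(p)\ne0$. Such a path lies in the smooth part of $\{A=0\}$, so it cannot leave $Z$.

Choose $R$ larger than the maximum of $|F|$ on the segment $[p_0,q_0]$, and such that no critical value of $F$ has modulus $R$. Then $p_0$ and $q_0$ lie in one component $U$ of $\{|F|<R\}$. By Gross's star theorem \cite{nevanlinna}, a regular branch of $F^{-1}$ continues analytically along almost every ray from its center. We can therefore lift a ray from $F(p_0)$, starting at $p_0$, and also the conjugate ray, starting at $q_0$. Stopping at modulus $R$ brings us to a pair $p_1,q_1\in\partial U$.

The boundary $\partial U$ is a single curve. Indeed, each of its components is a smooth simple curve, either closed or tending to infinity at both ends. It separates $U$ from a component of $\{|F|>R\}$, so two boundary curves would give two such components. The Denjoy--Carleman--Ahlfors theorem (Ref.~\cite{hayman}, Chapter 8) would then give
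\[
\liminf_{r\to\infty}\ r^{-1}\log\max_{|z|=r}|F(z)|>0 ,
\]
which is impossible for type zero.

On $\partial U$ we have $F'\ne0$, so a continuous branch $\theta$ of $\arg F$ parametrizes the arc from $p_1$ to $q_1$. By \eqref{curve}, $\theta(p_1)+\theta(q_1)\in2\pi\mathbb Z$. Move $p$ and $q$ toward each other along the arc, keeping this sum fixed. Equation \eqref{curve} is preserved, and the two points meet.
\end{proof}

We next bound the phase on the real space, by the usual comparison with the action of a straight path.

\begin{lemma}\label{growth}
If $V$ satisfies \eqref{L}, the phase of a Newtonian wave is $o(|x|^3)$ at each time. If $V$ is bounded below, it is $O(|x|^2)$.
\end{lemma}

\begin{proof}
Fix $[t-\delta,t+\delta]\subset I$. Let $K(R)$ be the maximum of $1$ and of $-V-\lambda/2$ over $|x|\le R$ and these times. Then $K(R)=o(R^4)$. Along a path $\gamma$ in this region, \eqref{HJ} gives
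\[
\frac{dS}{dt}=\dot S+\nabla S\cdot\dot\gamma\le K+\tfrac12|\dot\gamma|^2 .
\]
For $|x|=R$, use the straight paths from $(0,t-\tau)$ to $(x,t)$ and from $(x,t)$ to $(0,t+\tau)$, with $\tau=\min(\delta,R/\sqrt K)$. They give
\[
|S(x,t)|\le C+\frac{R^2}{2\tau}+\tau K\le C+\frac{R^2}{2\delta}+\frac32R\sqrt{K}\, ,
\]
where $C$ bounds $|S(0,\cdot)|$. Both claims follow.
\end{proof}

\begin{lemma}\label{entire}
Fix $t$, and suppose that $S$ is entire and polynomially bounded on $\R^d$. If $A$ is tempered, or if $\lambda=0$ and $A$ is subexponential, then $S$ is a polynomial.
\end{lemma}

\begin{proof}
Take $x_0$ with $A(x_0)\ne0$, and let $m_f(R)$ be the maximum of $\log^+|f|$ on the complex ball with center $x_0$ and radius $R$. The Poisson and Jensen formulas on the complex lines through $x_0$ give
\begin{equation}
m_S(R)\le3\big[m_u(2R)+m_A(2R)-\log|A(x_0)|\big].\label{type}
\end{equation}

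Let $\lambda=0$. Then $A$ and $u=AS$ are polyharmonic and subexponential on $\R^d$. By (d) and \eqref{type}, $S$ has exponential type zero. By the Paley--Wiener--Schwartz theorem, its Fourier transform $\hat S$ is supported at the origin.

Let $\lambda\ne0$, with $A$ tempered. By \eqref{lin} and \eqref{tri}, $\hat A$ and $\hat u$ are supported on the sphere $|\xi|^2=\lambda$, so $\lambda>0$. Thus $A$, $u$ and, by \eqref{type}, $S$ have exponential type, and $\hat S$ has compact support. The theorem of supports (Ref.~\cite{hormander}, Theorem 4.3.3) says that the convex hull of $\mathrm{supp}\,\hat u$ is the sum of the convex hulls of $\mathrm{supp}\,\hat A$ and $\mathrm{supp}\,\hat S$. Since $A$ is real, $\mathrm{supp}\,\hat A$ contains a pair $\pm\xi$. For $\eta\in\mathrm{supp}\,\hat S$ we get $|\eta\pm\xi|^2\le\lambda=|\xi|^2$ with both signs, which forces $\eta=0$.

In both cases $S$ is a polynomial.
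\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{force}]
Under \eqref{L}, it is enough to show that $S(\cdot,t)$ is a polynomial for every $t$. Its degree is then at most two by Lemma \ref{growth}, and $V$ is quadratic by \eqref{V}.

Let $\psi$ be tempered and Bohm--free. Then $A$ and $u$ are polyharmonic and polynomially bounded, so they are polynomials. Write $u/A$ in lowest terms over $\R$. The denominator divides $A$, and it has no real zeros because $S$ is holomorphic near $\R^d$. It therefore has a fixed sign, and it is constant by (b).

Let $d=2$, and let $\psi$ be subexponential and Bohm--free. By Lemma \ref{plane}, $S$ has no poles, and Lemma \ref{entire} applies.

In Theorem \ref{force}, $S$ has no poles by \eqref{four}, and Lemma \ref{entire} applies again. When $d=1$ we have $\lambda\ge0$ under either growth hypothesis. All the complex zeros of $A$ are then real, so $S$ has no poles whatever $V$ is.

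Let $d=1$, and let $\psi$ be any Bohm--free wave. Then $A=a(t)x+b(t)$, and $u$ has degree at most three by \eqref{lin}. Where $a(t)\ne0$, the smooth quotient $u/A$ is quadratic. Where $a$ vanishes on a time interval, $u$ itself is quadratic. These times are dense, so $\partial_x^3S\equiv0$.

Conversely, let $V$ and $S_0$ be quadratic. The trajectories are $\gamma_y(t)=M(t)y+q(t)$, with $M(t_0)=1$. While $\det M>0$, formula \eqref{wkb} with $\lambda=0$ solves \eqref{cont} and the classical Hamilton--Jacobi equation, with
\begin{equation}
A(x,t)=(\det M)^{-1/2}A_0\big(M^{-1}(x-q)\big).\label{list}
\end{equation}
It defines a Bohm--free wave exactly when $A_0\not\equiv0$ and $\Delta A=0$, that is, when
\begin{equation}
\mathrm{tr}\big[(M^TM)^{-1}D^2A_0\big]=0\quad\text{for all }t .\label{cond}
\end{equation}
The choice $A_0=1$ always works.
\end{proof}

The proof also lists the waves. The tempered Bohm--free waves are exactly those given by \eqref{wkb} with $S_0$ quadratic and $A_0$ a nonzero real polynomial obeying the linear condition \eqref{cond}. For a free particle, $M=1+(t-t_0)H$ with $H=D^2S_0$. The functions $[1+(t-t_0)h]^{-2}$ are linearly independent for distinct eigenvalues $h$ of $H$. So \eqref{cond} says that $A_0$ is harmonic separately in the variables of each eigenspace of $H$.

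Two stationary waves, of kinds already considered in Refs.~\cite{mk,makowski,dual}, show that the hypotheses are needed when $d\ge2$. The first is
\begin{equation}
\psi=e^{\frac i3\mathrm{Re}(x_1+ix_2)^3},\qquad V=-\tfrac12(x_1^2+x_2^2)^2 .
\end{equation}
It is bounded and Bohm--free, so $o(|x|^4)$ cannot be replaced by $O(|x|^4)$ in \eqref{L}. The second, for any $k,c>0$, is
\begin{eqnarray}
\psi&=&\cosh(kx_1)\sin(kx_2)\,e^{i(c/k)\tanh kx_1},\nonumber\\
V&=&-\tfrac12c^2\,\mathrm{sech}^4kx_1 .\label{sech}
\end{eqnarray}
Its amplitude is harmonic, and its current $c\sin^2(kx_2)\,e_1$ has zero divergence. So it is a Bohm--free wave in a bounded potential that is not quadratic. Since $k$ is arbitrary, no exponential rate of growth can be allowed in Theorem \ref{main}. The same example shows that the poles of Theorem \ref{poles} do occur.

Finally, consider some standard static potentials, in any dimension. Theorem \ref{poles} excludes every Newtonian wave, on any time interval, in the P\"oschl--Teller well $-\mathrm{sech}^2x_1$, whose poles are double. It does the same for the softened Coulomb potential $-(1+|x|^2)^{-1/2}$ and for nonzero compactly supported potentials, which are not meromorphic.

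If a static $V$ is bounded below and has a Newtonian wave, \eqref{HJ} and Lemma \ref{growth} give
\[
\delta\,V(x)\le S(x,t)-S(x,t+\delta)+C=O(|x|^2).
\]
This excludes the Morse and quartic oscillators, again whatever the growth of the wave. Gaussian wells and sinusoidal lattices are entire and bounded, so Theorem \ref{force} excludes tempered Newtonian waves in them.

\section{Discussion}

For tempered waves on the whole space and potentials obeying \eqref{L}, the families of Refs.~\cite{source,ha,most1} reduce to the quadratic potentials, in every dimension. The freedom in those families comes from singularities, from faster growth of the wave, or from potentials that fall at least as fast as a quartic along some sequence of points.

Our results apply on every time subinterval. Hence, for any tempered wave in a static non--quadratic potential obeying \eqref{L}, $V_B(\cdot,t)\not\equiv0$ on an open dense set of times. If the potential has no pole of order four, the same is true of Bohm's force. Both quantities are determined by the position density, so their presence can in principle be seen in position measurements. In the setting of Refs.~\cite{ls,vattay,qi}, it follows that in such a potential no globally smooth branch of the classical action, with a tempered amplitude, gives an exact wave by itself.

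Two cases remain open. Both concern only potentials that, like \eqref{sech}, have complex poles of order four. We do not know whether such a potential, obeying \eqref{L}, can have a subexponential Bohm--free wave when $d\ge3$, or a tempered Newtonian wave when $d\ge2$. An extension of Lemma \ref{plane} to higher dimensions would settle the first case. Potentials with real singularities, and waves defined on only part of space, are not covered by our arguments.

\end{document}
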